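\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}\newcommand{\Pro}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\sign}{\operatorname{sign}}\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Recovery Rates for Sub-gaussian Measurements\\ with Dithered Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thrampoulidis and Rawat showed that the Generalized Lasso recovers a structured signal from $m$ dithered, quantized, sub-gaussian measurements at the rate $\omega/\sqrt m$, where $\omega$ is the Gaussian width of the tangent cone. Their one-bit bound has an extra logarithmic factor. We show that enforcing consistency with the measurements gives the rate $\omega^2/m$, with no logarithmic factor, for both uniform and one-bit quantization. For Gaussian measurements and an arbitrary compact convex set, we then determine up to absolute constants how many measurements any decoder needs to recover all signals of the set to a given accuracy. The same convex program attains this number. These faster rates use the values of the dither. Without those values, a Huber-type loss gives the rate $\omega/\sqrt m$ from one-bit measurements, and this cannot be improved in general.
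\end{abstract}

\section{Introduction}

\subsection{Motivation}

A signal $x_0\in\R^n$ lies in a known set $K$ that encodes its structure, such as an $\ell_1$-ball. We wish to estimate it from
\[
y_i=\Qc(a_i^Tx_0+\tau_i),\qquad i\in[m],
\]
where the vectors $a_i$ are random and the dither $\tau_i$ is uniform on $[-\Delta/2,\Delta/2]$. Two quantizers are standard.
\begin{itemize}
\item \emph{Uniform quantization}: $\Qc(t)=\Delta(\lfloor t/\Delta\rfloor+\frac12)$.
\item \emph{One-bit quantization}: $\Qc(t)=\sign(t)$. Here we write $T=\Delta/2$ and assume $\|x_0\|\le R$.
\end{itemize}

Thrampoulidis and Rawat \cite{TR} analyzed the Generalized Lasso (G-Lasso), which is least squares over $K$. Let $\omega_0$ be the Gaussian width of the spherical part of the tangent cone of $K$ at $x_0$. For sub-gaussian $a_i$ and $m\gtrsim\omega_0^2+1$, their two main theorems bound the error by constant multiples of
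\begin{equation}\label{eq:TR}
\Delta\,\frac{\omega_0}{\sqrt m}\quad\text{(uniform)},\qquad
R\sqrt{\log(mn)}\;\frac{\omega_0+1}{\sqrt m}\quad\text{(one-bit)}.
\end{equation}
They asked whether the logarithmic loss can be avoided.

Decoders that use the values $\tau_i$ can converge faster. To our knowledge, the best general one-bit guarantee for a convex program is that of Jung, Maly, Palzer and Stollenwerk \cite{JMPS}. Their program recovers all signals of a convex set $K$ to accuracy $\rho$ if
\begin{equation}\label{eq:JMPS}
m\gtrsim\frac T\rho\left(\frac{\omega^2((K-K)\cap\rho\B)}{\rho^2}+\log\Nc\Big(K,\frac{c\rho}{\sqrt{\log(CT/\rho)}}\Big)\right).
\end{equation}
Here $\omega$ is the Gaussian width, $\B$ the unit ball and $\Nc$ the covering number. The known lower bounds for recovery concern special sets, and match the upper bounds only up to logarithmic factors \cite{CY,CMY}. This leaves the following question.

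\emph{For a given set $K$, how many measurements are needed for accuracy $\rho$, up to constant factors? Does a convex program attain this number?}

\subsection{Contribution}

We study the classical consistent estimator:
\begin{equation}\label{eq:prog}
\text{find }\hat x\in K\cap\Pc(x_0).
\end{equation}
The polyhedron $\Pc(x_0)$ is given by the constraints $|a_i^Tx+\tau_i-y_i|\le\Delta/2$ in the uniform case, and $y_i(a_i^Tx+\tau_i)\ge0$ in the one-bit case. The program is convex when $K$ is. Our upper bounds hold for all its solutions, so they apply to the G-Lasso with these constraints added.

Below, $d(\rho)$ is the largest squared local width of $K$ at scale $\rho$, divided by $\rho^2$, and $H(\rho)=\log\Nc(K,\rho)$. Section \ref{sec:back} has the definitions.

\paragraph{Uniform dithered quantization.} Under the hypotheses of \cite{TR},
\[
\|\hat x-x_0\|\lesssim\Delta\,\frac{\omega_0^2+1}{m}.
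\]
For Gaussian measurements and every compact convex $K$, the number of measurements that is necessary and sufficient to recover all of $K$ to accuracy of order $\rho$ is of order
\begin{equation}\label{eq:Muni}
\Mc(\rho)=\Big(1+\frac\Delta\rho\Big)d(\rho)+\min\Big\{\frac\Delta\rho H(\rho),\ e^{\Delta^2/\rho^2}d(\rho)\Big\}.
\end{equation}
Necessity applies to all decoders, and \eqref{eq:prog} gives sufficiency.

\paragraph{One-bit dithered quantization.} With $T$ a constant multiple of $R$, the error for a fixed signal is at most of order $R(\omega_0^2+1)/m$. For all of $K$, the counterpart of \eqref{eq:Muni} is
\begin{equation}\label{eq:Mone}
\Mc(\rho)=\frac T\rho\big(d(\rho)+H(\rho)\big).
\end{equation}
Thus the factor $\sqrt{\log(CT/\rho)}$ in \eqref{eq:JMPS} can be deleted, and what remains is necessary. We also remove the logarithm from \eqref{eq:TR} with a convex program that, like the G-Lasso, never sees the dither.

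\subsection{Proof sketch}

\paragraph{Upper bound.} Fix a point $z$. Keep only the measurements that have a threshold at distance about $\rho$ from $a_i^Tz+\tau_i$. There are about $m\rho/\Delta$ of them. Because the dither is uniform, the selection is independent of the $a_i$, so Mendelson's small-ball method \cite{Men} applies to the selected rows. It shows that they separate a whole ball of radius $c\rho$ around $z$ from all points of $K$ at distance at least $\rho$. The arguments behind \eqref{eq:JMPS} control the effect of moving off a net point on all $m$ rows, which requires a finer net.

\paragraph{Lower bounds.} Gordon's inequality shows that the term $d(\rho)$ is necessary. For $H(\rho)$, we start from a packing of $K$ and reveal the measurements one at a time, deleting the points that come close to a threshold. The main step shows that each measurement lowers the logarithm of the number of survivors by $O(\rho/\Delta)$ on average. So if $m\rho/\Delta\ll H(\rho)$, some point survives, and it lies in a large cell.

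\subsection{Related Work}

Dirksen and Mendelson \cite{DM} proved a guarantee of the form \eqref{eq:JMPS} for Hamming distance minimization, which is not convex; see also \cite{OR}. Chen and Yuan \cite{CY} obtained the same rates, up to logarithmic factors, by projected gradient descent. Chen, Mazumdar and Yuan \cite{CMY} proved nearly matching lower bounds for $\ell_q$-balls. Dirksen, Mendelson and Stollenwerk \cite{DMS} showed that a local width term is needed for the hyperplanes to approximate distances. As explained in \cite{CMY}, that does not give a lower bound for recovery. The $1/m$ decay of consistent reconstruction is known for unstructured signals \cite{PW} and, with logarithmic factors, for sparse signals and a non-convex decoder \cite{Jac}.

Several of our tools come from elsewhere. Yi and Neykov \cite{YN} select the nearly active constraints, and use their independent signs, in regression with uniform noise. Balcan and Long \cite{BL} remove logarithms in halfspace learning by localizing near the boundary. Tracking the number of solutions as constraints are added is a method from the perceptron literature \cite{Tal,NS}. Bounding a Gaussian measure through disjoint translates is classical \cite{KL}, and Mourtada \cite{Mou} recently characterized Gaussian small-ball probabilities by local widths and covering numbers. The loss in Theorem \ref{thm:huber} is a matching loss in the sense of \cite{AHW}.

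\subsection{Organization}

Section \ref{sec:back} fixes notation. Sections \ref{sec:uni} and \ref{sec:one} state the results for the two quantizers, and Section \ref{sec:future} lists what remains open. The proofs are in the appendices.

\section{Background}\label{sec:back}

\subsection{Geometric notions}

We write $\|\cdot\|$ for the Euclidean norm, $\B_1$ for the unit $\ell_1$-ball, and $\omega(V)=\E\sup_{v\in V}g^Tv$ with $g\sim N(0,I_n)$. For $x\in K$ let
\[
K_x=\{t(x'-x):x'\in K,\ 0\le t\le1\},\qquad
d(x,\rho)=\frac{\omega^2(K_x\cap\rho\B)}{\rho^2},\qquad d(\rho)=\sup_{x\in K}d(x,\rho).
\]
If $K$ is convex, then $K_x=K-x$. The tangent cone at $x_0$ is the cone generated by $K-x_0$, and $\omega_0$ is the width of its intersection with the unit sphere. The number $\Nc(K,\rho)$ counts the closed balls of radius $\rho$, with arbitrary centers, needed to cover $K$. A set is $r$-separated if its points are at distance at least $r$ from each other.

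Three facts follow from the definitions. The functions $d(x,\cdot)$ and $H$ are non-increasing. We have $d(x_0,\rho)\le(\omega_0+1)^2$. Finally, $d(x,\rho)\ge1/(2\pi)$ if some point of $K$ is at distance at least $\rho$ from $x$.

\subsection{Sub-gaussian vectors}

\begin{assumption}\label{ass}
The rows $a_i^T$ of the matrix $A$ are iid copies of $a^T$, independent of the iid dithers. Every unit vector $v$ satisfies $\E\exp((a^Tv)^2/L^2)\le2$ and $\E|a^Tv|\ge\alpha>0$.
\end{assumption}

This is the assumption of \cite{TR} without the symmetry of $a$. It implies $\E(a^Tv)^2\le L^2\|v\|^2$ and $\alpha\le L$. The positive constants $C,c$ depend only on $L$ and $\alpha$, and may change between occurrences. They are absolute for \emph{Gaussian measurements}, meaning $a\sim N(0,I_n)$. We put $\epsilon=\alpha^2/(120L^2)$.

\subsection{Quantizers and errors}

For $J\in\{0,1,\dots,\infty\}$, consider the quantizer with thresholds $\Bc=\{j\Delta:j\in\Z,\ |j|\le J\}$, and put $T=(J+\frac12)\Delta$. The uniform quantizer is the case $J=\infty$ and the one-bit quantizer is the case $J=0$. In general, $\Pc(x)$ is the set of $x'$ such that, for every $i$, the number $a_i^Tx'+\tau_i$ lies in the closure of the quantization interval containing $a_i^Tx+\tau_i$. The errors of \eqref{eq:prog} are
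\[
\Ec(x_0)=\sup_{x\in K\cap\Pc(x_0)}\|x-x_0\|,\qquad \Ec=\sup_{x_0\in K}\Ec(x_0).
\]
Given $A$ and the dithers, let $\Ec^*$ be the infimum over all decoders of the worst-case error on $K$. Then $\Ec^*\le\Ec$. If two points of $K$ at distance $r$ have the same measurements, then $\Ec^*\ge r/2$.

\section{Uniform quantization}\label{sec:uni}

We begin with a fixed signal, which is the setting of \cite{TR}.

\begin{thm}[Fixed signal]\label{thm:fixed}
Consider the uniform quantizer. Let $x_0\in K$, $\rho>0$ and $k=m/(1+\Delta/\rho)$.

(a) Under Assumption \ref{ass}, if $k\ge Cd(x_0,\rho)$, then $\Ec(x_0)\le\rho$ with probability at least $1-3e^{-ck}$. In particular, if $u\ge1$ and $m\ge C(\omega_0^2+u)$, then with probability at least $1-3e^{-u}$,
\[
\Ec(x_0)\le C\Delta\,\frac{\omega_0^2+u}{m}.
\]

(b) Let the measurements be Gaussian, and let $K$ be closed and convex with a point at distance $\rho$ from $x_0$. If $k\le c\,d(x_0,\rho)$, then with probability at least $0.99$ some $x\in K$ with $\|x-x_0\|\ge\rho/2$ has the same measurements as $x_0$.
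\end{thm}

The next result concerns all signals at once.

\begin{thm}[All signals]\label{thm:all}
Consider the uniform quantizer.

(a) Under Assumption \ref{ass}, let $K$ be any bounded set and let $0<\rho\le\Delta/\alpha$. If
\[
m\ge C\frac\Delta\rho\big(d(\rho)+H(\epsilon\rho/2)\big),
\]
then $\Ec\le2\rho$ with probability at least $1-3e^{-cm\rho/\Delta}$.

(b) Let the measurements be Gaussian, let $K$ be compact and convex with diameter $D$, and let $0<\rho\le D/2$. With $\Mc$ as in \eqref{eq:Muni}, each of the following holds with probability at least $0.99$:
\[
\Ec\le C\rho\quad\text{if }m\ge C\Mc(\rho);\qquad\qquad\Ec^*\ge c\rho\quad\text{if }m\le c\Mc(\rho).
\]
\end{thm}

The following minimax bounds do not require Gaussian measurements.

\begin{propo}[Arbitrary estimators]\label{pro:fano}
Consider either quantizer under Assumption \ref{ass}. Let $\mathcal X$ be a $2r$-separated set of $M\ge16$ points in a ball of radius $\rho$. In each of the following cases, for every estimator there is an $x_0\in\mathcal X$ on which its error is at least $r$ with probability at least $1/2$.

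(a) $m\le c(\Delta/\rho)\log M$.

(b) $m\le c(\Delta/\rho)^2\log M$, the ball is centered at $0$, and the estimator sees only the pairs $(a_i,y_i)$.
\end{propo}

\subsection{Remarks and Extensions}

\paragraph{Sparse recovery.} Let $x_0$ be $s$-sparse and $K=\|x_0\|_1\B_1$, so that $\omega_0^2\le Cs\log(en/s)$ \cite{CRPW}. Theorem \ref{thm:fixed} gives the error $C\Delta s\log(en/s)/m$. Apply Proposition \ref{pro:fano} to a multiple of the packing in Fact (F4) of Appendix \ref{app:aux}, whose points all have the same $\ell_1$-norm. Once $s\log(en/s)\ge C$, part (a) shows that this rate is minimax optimal. Part (b) shows that without the dither values no estimator beats $\Delta\sqrt{s\log(en/s)/m}$. So the first bound in \eqref{eq:TR} can be improved in general only by using those values.

\paragraph{On the minimum in \eqref{eq:Muni}.} One might expect the formula $(\Delta/\rho)(d+H)$ here too, but it is false for large sets. A single row with $|a_i^T(x-x')|>\Delta$ separates $x$ from $x'$ wherever they are located. For an interval of growing length, $H(\rho)$ diverges while $\Mc(\rho)$ stays bounded.

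\paragraph{On the number of quantization bits.} Theorems \ref{thm:fixed} and \ref{thm:all}(a) hold for every finite $J$, provided the signals have norm at most $\alpha T/(16L^2)$. We prove them in this generality. This covers the clipped quantizers left open in \cite{TR}.

\section{One-bit quantization}\label{sec:one}

Throughout this section $\Delta=2T$, Assumption \ref{ass} holds, and
\begin{equation}\label{eq:T}
T\ge16L^2R/\alpha.
\end{equation}
Unlike in \cite{TR}, the range $T$ need not grow with $m$.

\begin{thm}[Known dither]\label{thm:one}
Consider the one-bit quantizer.

(a) Theorem \ref{thm:fixed} holds for every $x_0\in K$ with $\|x_0\|\le R$.

(b) If $K\subset R\B$, then Theorem \ref{thm:all} holds with $\Mc$ as in \eqref{eq:Mone}.
\end{thm}

Now suppose that the dither values are unavailable. Let $\Phi(t)=t^2/2$ for $|t|\le T$, and $\Phi(t)=T|t|-T^2/2$ otherwise. Define the convex loss
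\[
\Lc(x)=\sum_{i=1}^m\big(\Phi(a_i^Tx)-Ty_i\,a_i^Tx\big).
\]
With $t^2/2$ in place of $\Phi(t)$, this would be the G-Lasso objective up to an additive constant.

\begin{thm}[Unknown dither]\label{thm:huber}
Let $x_0\in K$, $\|x_0\|\le R$ and $m\ge C(\omega_0+1)^2$. With probability at least $0.99$, every minimizer $\hat x$ of $\Lc$ over $K$ satisfies
\[
\|\hat x-x_0\|\le CT\,\frac{\omega_0+1}{\sqrt m}.
\]
\end{thm}

With equality in \eqref{eq:T}, this is the second bound in \eqref{eq:TR} without its logarithm. Proposition \ref{pro:fano}(b) shows that it is optimal for sparse signals. The same methods settle simultaneous sparse recovery.

\begin{cor}[All sparse signals]\label{cor:sparse}
Let $\Sigma$ be the set of $s$-sparse vectors in $R\B$, let $0<\rho\le cR$, and put
\[
m_*=\frac T\rho\,s\log\frac{enR}{s\rho}.
\]

(a) If $m\ge Cm_*$, then with probability at least $1-3e^{-cm\rho/T}$, for every $x_0\in\Sigma$, every minimizer of $\|x\|_1$ over $\Pc(x_0)$ is within $2\rho$ of $x_0$.

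(b) If the measurements are Gaussian, $2\le s\le n$ and $m\le cm_*$, then with probability at least $0.99$ two points of $\Sigma$ at distance $\rho$ have the same measurements.
\end{cor}

\subsection{Remarks}

\paragraph{On the cost of recovering all signals.} The count $m_*$ was shown in \cite{DM} to suffice for a non-convex decoder. By Corollary \ref{cor:sparse}, a linear program attains it and no decoder improves on it. For a fixed sparse signal, the optimal count is $(T/\rho)s\log(en/s)$. So the factor $\log(R/\rho)$ is needed for simultaneous recovery, and not for a fixed signal.

\paragraph{Approximately sparse signals.} Let $K=\sqrt s\,\B_1\cap\B$ with $s\ge1$, and let $\sqrt{s/n}\le\rho\le c$. Put $s'=s/\rho^2$. By (F4), both $d(\rho)$ and $H(\rho)$ are at most $Cs'\log(en/s')$. Moreover, $K$ contains $\rho$ times the packing of $\lfloor s'\rfloor$-sparse vectors in (F4). Theorem \ref{thm:one} and Proposition \ref{pro:fano}(a) therefore show that
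\[
m\asymp\frac{Ts}{\rho^3}\log\frac{en\rho^2}{s}
\]
measurements are necessary and sufficient for error of order $\rho$, for every distribution satisfying Assumption \ref{ass}. The lower bound of \cite{CMY} is of order $Ts/(\rho^3\sqrt{\log m})$.

\paragraph{General convex sets.} Sudakov's inequality gives $d(\rho)+H(\rho)\le C\omega^2(K)/\rho^2$. Hence $m\gtrsim T\omega^2(K)/\rho^3$ always suffices, without the factor $\log(eR/\rho)$ in \cite{DM}.

\section{Future work}\label{sec:future}

Our lower bounds for general convex sets use Gaussian measurements, and we do not know the corresponding formula for other distributions. We have not determined $\Mc$ for $0<J<\infty$. We also treat only noiseless measurements, as in \cite{TR}. Exact rates under noise before quantization remain open.

\appendix

\section{Proofs for Section \ref{sec:uni}}

The standard facts (F1)--(F4) are stated in Appendix \ref{app:aux}. Sections \ref{sec:upper} and \ref{sec:width} apply to every $J$. When $J=\infty$, the conditions involving $T$ are void.

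\subsection{Upper bound}\label{sec:upper}

Put $\beta=\alpha^2/(64L^2)$ and $h=\alpha\rho/10$.

\begin{lem}[Counting]\label{lem:count}
Let $b_1,\dots,b_N$ be iid copies of $b=\sigma a$, where $\sigma$ is an independent uniform sign. Let $0\in V\subset\rho\B$ and $\|z\|\le\alpha T/(16L^2)$. If $N\ge C\omega^2(V)/\rho^2$, then with probability at least $1-2e^{-cN}$:
\begin{enumerate}
\item[(i)] $\#\{i:b_i^Tv>2h\}\ge7\beta N$ for all $v\in V$ with $\|v\|=\rho$;
\item[(ii)] $\#\{i:b_i^Tu\ge h\}\le2\beta N$ for all $u\in V$ with $\|u\|\le\epsilon\rho$;
\item[(iii)] $\#\{i:|b_i^Tz|>T/2\}\le2\beta N$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Paley--Zygmund inequality, $\Pro(|a^Tv|\ge\alpha\rho/2)\ge\alpha^2/(4L^2)$. Hence $\Pro(b^Tv\ge3h)\ge8\beta$. Chebyshev's inequality gives $\Pro(|b^Tu|>2h/3)\le\beta$ and $\Pro(|b^Tz|>T/2)\le\beta$. Part (iii) follows from Hoeffding's inequality.

Let $\psi(t)=\min\{1,(t/h-2)_+\}$, which lies between the indicators of $\{t\ge3h\}$ and $\{t>2h\}$. By (F1), with probability at least $1-e^{-cN}$, the empirical mean of $\psi(b_i^Tw)$ is within $\beta$ of its expectation for all $w\in V\cup3V$. Taking $w=v$ gives (i), and taking $w=3u$ gives (ii).
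\end{proof}

\begin{lem}[Separation near a fixed point]\label{lem:sep}
Let $z\in K$ with $\|z\|\le\alpha T/(16L^2)$, and let $k=m/(1+\Delta/\rho)\ge Cd(z,\rho)$. With probability at least $1-3e^{-ck}$,
\[
x'\notin\Pc(x)\quad\text{for all }x'\in K\text{ with }\|x'-z\|\ge\rho.
\]
This holds for $x=z$. If $\alpha\rho\le\Delta$, it holds simultaneously for all $x\in K$ with $\|x-z\|\le\epsilon\rho$.
\end{lem}

\begin{proof}
Let $h'=\min\{h,\Delta/10\}$. Put $\sigma_i=\pm1$ if the interval $a_i^Tz+\tau_i\pm[h',2h']$ meets $\Delta\Z$, and $\sigma_i=0$ otherwise. The two cases exclude each other because $4h'<\Delta$. Given $a_i$, each has probability $h'/\Delta$. Hence the $\sigma_i$ are independent of $A$.

Let $I=\{i:\sigma_i\ne0\}$. By Chernoff's bound, $|I|\ge mh'/\Delta\ge ck$ with probability at least $1-e^{-ck}$. Given $I$, the vectors $b_i=\sigma_ia_i$, $i\in I$, are iid copies of $b$. Apply Lemma \ref{lem:count} to them, with
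\[
V=K_z\cap\rho\B,\qquad v=\rho\,\frac{x'-z}{\|x'-z\|},\qquad u=x-z.
\]
At least $3\beta|I|>0$ indices satisfy
\[
b_i^T(x-z)<h',\qquad b_i^T(x'-z)>2h',\qquad|a_i^Tz|\le T/2.
\]
(The first inequality is trivial if $x=z$. Otherwise $h'=h$.) For such an index, a point of $\Delta\Z$ lies strictly between $a_i^Tx+\tau_i$ and $a_i^Tx'+\tau_i$. If $J$ is finite, this point has absolute value at most $T/2+\Delta/2+\Delta/5<(J+1)\Delta$, so it is a threshold. Thus $x'\notin\Pc(x)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:fixed}(a) and \ref{thm:all}(a)]
The first claim of Theorem \ref{thm:fixed}(a) is Lemma \ref{lem:sep} with $x=z=x_0$. For the second, take $\rho=C_1\Delta(\omega_0^2+u)/m\le\Delta$ with $C_1$ large. Then $k\ge C_1(\omega_0^2+u)/2$, while $d(x_0,\rho)\le(\omega_0+1)^2$.

For Theorem \ref{thm:all}(a), note that $k\ge cm\rho/\Delta$. Take an $\epsilon\rho$-net of $K$, contained in $K$, with at most $e^{H(\epsilon\rho/2)}$ points. By a union bound, Lemma \ref{lem:sep} holds at all net points with the stated probability. If $x\in K$ has nearest net point $z$, then every $x'\in K\cap\Pc(x)$ satisfies $\|x'-z\|<\rho$. Hence $\|x'-x\|\le2\rho$.
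\end{proof}

\subsection{Lower bound: local width}\label{sec:width}

From here through Section \ref{sec:exact} the measurements are Gaussian, and $\zeta,\zeta'$ denote independent standard normal variables.

\begin{lem}\label{lem:gordon}
Let $W\subset r\B$ be compact with $\omega(W)>0$, let $\theta\in\R^m$, and let $G$ be an $m\times n$ standard Gaussian matrix. The probability that some unit vector $u$ satisfies
\begin{equation}\label{eq:cert}
\max_{w\in W}u^TGw+\sum_i\theta_i|u_i|<0
\end{equation}
is at most $2\exp(-\omega^2(W)/(8r^2))+8\,\omega^{-2}(W)\sum_i\E(r|\zeta|-\theta_i)_+^2$.
\end{lem}

\begin{proof}
Let $g\in\R^n$ and $g'\in\R^m$ be independent standard Gaussian vectors. By (F3), the probability is at most twice the probability that
\[
\min_{\|u\|=1}\max_{w\in W}\Big[g^Tw+\|w\|\,u^Tg'+\sum_i\theta_i|u_i|\Big]\le0.
\]
The left side is at least $\max_{w\in W}g^Tw-\big(\sum_i(r|g'_i|-\theta_i)_+^2\big)^{1/2}$. Compare both terms with $\omega(W)/2$, using Gaussian concentration for the first and Markov's inequality for the second.
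\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(b)]
Write $d=d(x_0,\rho)$ and $V=(K-x_0)\cap\rho\B$. Choose a unit vector $v$ with $\rho v\in V$. Let $d_0$ be a large absolute constant. If $d<d_0$, then $x_0$ and $x_0+\rho v$ have different measurements with probability at most $m\min\{1,\rho/\Delta\}\le2k\le2cd_0$. This is below $0.01$ for small $c$.

Suppose $d\ge d_0$. The convex set $W=\frac34\rho v+\frac14V$ is contained in $V$ and has width $\rho\sqrt d/4$. All its points have norm at least $\rho/2$. Let $\theta_i=\frac12\dist(a_i^Tx_0+\tau_i,\Delta\Z)$. These variables are uniform on $[0,\Delta/4]$ and independent of $A$. It suffices to find $w\in W$ with $|a_i^Tw|\le\theta_i$ for all $i$.

If there is no such $w$, a hyperplane strictly separates $AW$ from the box $\prod_i[-\theta_i,\theta_i]$. This gives \eqref{eq:cert} with $G=A$. Integrating over $\theta_i$,
\[
\E(\rho|\zeta|-\theta_i)_+^2\le\min\Big\{\rho^2,\frac{4\rho^3\E|\zeta|^3}{3\Delta}\Big\}\le\rho^2\min\{1,3\rho/\Delta\}\le\frac{4\rho^2k}m.
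\]
Lemma \ref{lem:gordon} bounds the failure probability by $2e^{-d/128}+512k/d\le0.01$.
\end{proof}

\subsection{Lower bound: entropy}

In this subsection $J\in\{0,\infty\}$, so $\Bc$ is a group. Hence $|t|_*=\dist(t,\Bc)$ is symmetric and subadditive. Fix $\rho>0$ and a unit vector $v$, and define
\begin{equation}\label{eq:xi}
\xi_i=\begin{cases}\rho(1+|a_i^Tv|),&J=0,\\ \min\{\rho(1+|a_i^Tv|),\,\Delta/120\},&J=\infty.\end{cases}
\end{equation}
We say that measurement $i$ \emph{hits} a point $z$ if $|a_i^Tz+\tau_i|_*\le\xi_i$.

\begin{lem}[One measurement]\label{lem:hit}
A given measurement hits all points of a nonempty, finite, $60\rho$-separated set $F$ with probability at most $C(\rho/\Delta)\exp(-c\sqrt{\log|F|})$.
\end{lem}

\begin{proof}
We drop the index $i$. Given $a$, a fixed point is hit with probability at most $2\xi/\Delta$, and $(\E\xi^2)^{1/2}\le2\rho$. This settles the case of bounded $|F|$. It remains to prove the bound $C(\rho/\Delta)M^{-1/4}$ whenever $M\ge3$ is an integer, $\ell=\log M$ and $|F|\ge e^{2\ell^2}$.

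\emph{Step 1: a regular subset.} We claim that $F$ has a subset $F'$ of $M$ points such that either
\begin{enumerate}
\item[(I)] all distances in $F'$ lie in $[q,4q]$ for some $q\ge60\rho$, or
\item[(II)] $F'$ is $60\rho\ell$-separated.
\end{enumerate}
Suppose there is no subset of type (I). For $q\ge60\rho$, a maximal $q$-separated subset of the points of $F$ in an open ball of radius $2q$ then has fewer than $M$ points. The open balls of radius $q$ around them cover that part of $F$. By induction, an open ball of radius $2^j\cdot60\rho$ around a point of $F$ contains at most $M^j$ points of $F$. Take $j=\lceil\log_2\ell\rceil\le2\ell-1$. A maximal $60\rho\ell$-separated subset of $F$ has at least $|F|/M^j\ge M$ points, which gives (II).

\emph{Step 2: reduction to a Gaussian measure.} Put $t=5\rho\sqrt\ell$ if $J=0$, and $t=\min\{5\rho\sqrt\ell,\Delta/60\}$ if $J=\infty$. Then $\Pro(2\xi>t)\le\Pro(|\zeta|>\sqrt{2\ell})\le1/M$. Consider the symmetric set
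\[
\Gamma=\{a\in\R^n:|a^T(z-z')|_*\le t\text{ for all }z,z'\in F'\}.
\]
If all of $F'$ is hit, then $|a^T(z-z')|_*\le2\xi$ for all $z,z'\in F'$. So $a\in\Gamma$ or $2\xi>t$. By conditioning on $a$ and applying Cauchy--Schwarz, all of $F'$ is hit with probability at most
\[
\frac{4\rho}\Delta\Big(\gamma(\Gamma)+\frac1M\Big)^{1/2},
\]
where $\gamma$ is the standard Gaussian measure. We show that $\gamma(\Gamma)\le4M^{-1/2}$.

\emph{Step 3: case (I).} Fix $z_0\in F'$ and put $p_z=3t(z-z_0)/q^2$ for $z\in F'$. Then $\|p_z\|\le12t/q\le\sqrt\ell$. For $z\ne z'$ we have $(p_z-p_{z'})^T(z-z')\in[3t,48t]$. This number is at distance more than $2t$ from $\Bc$, because $\Delta\ge60t$ when $J=\infty$. Hence the $M$ translates $\Gamma+p_z$ are disjoint. By (F2), each has measure at least $e^{-\ell/2}\gamma(\Gamma)$. So $\gamma(\Gamma)\le M^{-1/2}$.

\emph{Step 4: case (II).} Choose $\nu\in[1/(12t),1/(6t)]$ with $\nu\Bc\subset\Z$. This is possible because $\Delta\ge60t$ when $J=\infty$. On $\Gamma$ we have $\cos(2\pi\nu a^T(z-z'))\ge1/2$ for all $z,z'\in F'$. Also, $\nu\|z-z'\|\ge\sqrt\ell$ for $z\ne z'$. Therefore
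\[
\frac{\gamma(\Gamma)}2\le\E\Big|\frac1M\sum_{z\in F'}e^{2\pi\mathrm i\nu a^Tz}\Big|^2
=\frac1{M^2}\sum_{z,z'\in F'}e^{-2\pi^2\nu^2\|z-z'\|^2}\le\frac2M.\qedhere
\]
\end{proof}

\begin{lem}[A surviving point]\label{lem:survive}
Let $S$ be a nonempty, finite, $60\rho$-separated set. With probability at least
\[
1-\frac{Cm\rho}{\Delta\log(1+|S|)},
\]
some $z\in S$ is hit by none of the $m$ measurements.
\end{lem}

\begin{proof}
Fix a nonempty $U\subset S$, and let $U'$ be the set of its points not hit by a fresh measurement. Put $\delta=\log(1+|U|)-\log(1+|U'|)\ge0$. We claim that $\E\delta\le C\rho/\Delta$.

Let $f=1-|U'|/|U|$. Then $\E f\le4\rho/\Delta$. If $f\le1/2$, then $\delta\le-\log(1-f)\le2f$. In all cases $\min\{\delta,2\}\le4f$.

Now let $\lambda\ge2$. The event $\delta>\lambda$ requires $|U|>e^\lambda-1$ and $|U'|<e^{-\lambda}|U|$. Let $F$ be a uniformly random subset of $U$ with $\lfloor e^\lambda/2\rfloor$ points, independent of the measurement. On this event, a union bound shows that $F$ misses $U'$ with conditional probability at least $1/2$. Lemma \ref{lem:hit} gives
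\[
\Pro(\delta>\lambda)\le2\,\Pro(\text{all of }F\text{ is hit})\le C(\rho/\Delta)e^{-c\sqrt\lambda}.
\]
Integrating over $\lambda\ge2$ proves the claim.

Let $S_i$ be the set of points of $S$ not hit by the first $i$ measurements. Applying the claim conditionally at each step, the nonnegative variable $\log(1+|S|)-\log(1+|S_m|)$ has mean at most $Cm\rho/\Delta$. It equals $\log(1+|S|)$ when $S_m$ is empty. Markov's inequality completes the proof.
\end{proof}

If $z$ survives and $|a_i^Tw|\le\xi_i$ for all $i$, then $z$ and $z+w$ have the same measurements. For $J=0$ we may take $w=\rho v$. For $J=\infty$, the cap in \eqref{eq:xi} requires a correction to this vector.

\begin{lem}[A direction that respects the cap]\label{lem:dir}
Let $J=\infty$ and $\kappa=\Delta/(120\rho)\ge4$. Let $K$ be closed and convex, with $x_0,\,x_0+\rho v\in K$. If $m\le c\,e^{\kappa^2/16}d(x_0,\rho)$, then with probability at least $0.995$ some $w\in K-x_0$ satisfies $\|w\|\ge\rho/4$ and $|a_i^Tw|\le\xi_i$ for all $i$.
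\end{lem}

\begin{proof}
Write $d=d(x_0,\rho)$ and $\zeta_i=a_i^Tv$, so that $\xi_i=\rho\min\{1+|\zeta_i|,\kappa\}$. Let $d_0$ be a large absolute constant. If $d<d_0$, then $w=\rho v$ fails with probability at most $me^{-\kappa^2/2}\le cd_0$.

Otherwise let $V=(K-x_0)\cap\rho\B$ and $W=\frac12\rho v+\kappa^{-1}V\subset V$. All points of $W$ have norm in $[\rho/4,\rho]$. If none of them works, separation gives a unit vector $u$ with
\[
\max_{w\in W}u^TAw+\sum_i\xi_i|u_i|<0.
\]
Let $\Pi$ be the projection onto $v^\perp$. Then $u^TAw\ge u^TA\Pi w-\rho\sum_i|\zeta_i||u_i|$. Moreover, $A\Pi$ is independent of the $\zeta_i$ and has the law of $G\Pi$. Conditionally on the $\zeta_i$, we thus obtain \eqref{eq:cert} for the set $\Pi W$, with $\theta_i=\rho\min\{1,\kappa-|\zeta_i|\}$.

The set $\Pi W$ lies in the ball of radius $r=\rho/\kappa$ and has width at least $r(\sqrt d-1)\ge r\sqrt d/2$. Also,
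\[
\E(r|\zeta|-\theta_i)_+^2\le\rho^2\,\E(|\zeta|+|\zeta'|-\kappa)_+^2\le C\rho^2e^{-\kappa^2/8}.
\]
Lemma \ref{lem:gordon} bounds the failure probability by $2e^{-d/32}+Cm\kappa^2e^{-\kappa^2/8}/d\le0.005$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}(b)}\label{sec:exact}

We need to compare $d(\rho)$ with the local width of $K-K$.

\begin{lem}\label{lem:diff}
For compact convex $K$ and $0<\rho\le D/2$, we have $\omega((K-K)\cap\rho\B)\le C\rho\sqrt{d(\rho)}$.
\end{lem}

\begin{proof}
Write $d=d(\rho)$, and let $P$ be a maximal $\rho$-separated subset of $K$. By Sudakov's inequality and $d(4\rho)\le d$, at most $e^{Cd}$ points of $P$ lie within $4\rho$ of any one of them. Hence $|P|\le e^{Cd}\Nc(K,2\rho)$.

For $x\in K$, let $P_x$ consist of the points of $P$ within $\rho$ of $(x+K)/2\subset K$. The balls of radius $\rho$ around them cover $(x+K)/2$. So
\[
|P_x|\ge\Nc(K/2,\rho)=\Nc(K,2\rho)\ge e^{-Cd}|P|.
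\]
Let $Y$ be the maximum of $g^T(x-x')$ over $x,x'\in K$ with $\|x-x'\|\le\rho$. Let $X_z$ be the maximum of $g^T(u-u')$ over $u,u'\in(K-z)\cap2\rho\B$.

Take a pair $(x,x')$ attaining $Y$, and any $z\in P_x$. There is a $p\in K$ such that both $(x+p)/2$ and $(x'+p)/2$ are within $2\rho$ of $z$. Hence $X_z\ge Y/2$. For $\lambda>0$, it follows that
\[
e^{\lambda Y/2}\le\frac{e^{Cd}}{|P|}\sum_{z\in P}e^{\lambda X_z}.
\]
Each $X_z$ is $4\rho$-Lipschitz in $g$ and has mean at most $4\rho\sqrt d$. By Jensen's inequality and (F2),
\[
\lambda\,\E Y/2\le Cd+4\lambda\rho\sqrt d+8\lambda^2\rho^2.
\]
Take $\lambda=\sqrt d/\rho$.
\end{proof}

\paragraph{Sufficiency.} Put $C_1=2/\epsilon$. Suppose that $C_1\rho\le\Delta$ and that the minimum in \eqref{eq:Muni} is its first entry. Then part (a) at scale $C_1\rho$ gives the claim. Its probability exceeds $0.99$ because $d(\rho)\ge1/(2\pi)$.

In the remaining cases $m\ge C_2e^{\Delta^2/\rho^2}d(\rho)$, where $C_2$ can be made as large as we wish. If $\Ec>2\rho$, then by convexity some $w\in K-K$ satisfies $\|w\|=2\rho$ and $\|Aw\|_\infty\le\Delta$. The function $\psi(t)=\min\{1,(t-\Delta)_+/(2\rho)\}$ then vanishes at every $a_i^Tw$. On the other hand, for each vector $w$ of this length,
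\[
\E\psi(a^Tw)\ge\Pro\big(\zeta\ge1+\Delta/(2\rho)\big)\ge c\,e^{-\Delta^2/(2\rho^2)}.
\]
By (F1) and Lemma \ref{lem:diff}, the largest deviation of the empirical mean over $(K-K)\cap2\rho\B$ has expectation at most $C\sqrt{d(\rho)/m}$. Markov's inequality gives $\Pro(\Ec>2\rho)\le C/\sqrt{C_2}\le0.01$.

\paragraph{Necessity.} Choose $x_0\in K$ with $d(x_0,\rho)\ge d(\rho)/2$. Since $\rho\le D/2$, there is a unit vector $v$ with $x_0+\rho v\in K$. If $\rho>\Delta$, or if the first term of \eqref{eq:Muni} is the larger one, then $\Mc(\rho)\le4(1+\Delta/\rho)d(\rho)$. In that case Theorem \ref{thm:fixed}(b) applies.

Otherwise $\rho\le\Delta$, and $m$ is at most $2c$ times each entry of the minimum. Let $S_0$ be a maximal $\rho$-separated subset of $K$. Then $S=(x_0+S_0)/2$ is $\rho/2$-separated, and $\log|S|\ge H(\rho)$.

Apply Lemmas \ref{lem:survive} and \ref{lem:dir} at scale $\rho'=\rho/480$. At this scale $\kappa=4\Delta/\rho\ge4$ and $\kappa^2/16=\Delta^2/\rho^2$. With probability at least $0.99$, we obtain both a surviving point $z\in S$ and a vector $w$ as in Lemma \ref{lem:dir}. The points $z$ and $z+w/2$ lie in $K$ by convexity. They have the same measurements and are at distance at least $\rho'/8$. Hence $\Ec^*\ge\rho'/16$. \qed

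\subsection{Proof of Proposition \ref{pro:fano}}

Let $X$ be uniform on $\mathcal X$. By Fano's inequality, it suffices to show that the mutual information between $X$ and the data is at most $\frac14\log M$. We write $\mathrm{Ent}$ for Shannon entropy.

(a) The information is at most $m\,\mathrm{Ent}(y_1\mid a_1,\tau_1)$. Let $\bar x$ be the center of the ball. For fixed $a$, put $F_a(t)=\Pro_X(a^TX\ge t)$ and $s_a^2=\E_X(a^T(X-\bar x))^2$. Then $\E s_a\le L\rho$, and Chebyshev's inequality gives
\[
\min\{F_a(t),1-F_a(t)\}\le\frac{s_a^2}{(t-a^T\bar x)^2}.
\]
The binary entropy satisfies $h_2(p)\le C\min\{p,1-p\}^{3/4}$. The value $y_1$ is determined by the indicators of $a_1^TX\ge b-\tau_1$, for $b\in\Bc$. Therefore
\[
\mathrm{Ent}(y_1\mid a_1,\tau_1)\le\E\sum_{b\in\Bc}h_2(F_a(b-\tau))\le\frac1\Delta\,\E\int_\R h_2(F_a(t))\,dt\le\frac{C\,\E s_a}\Delta\le\frac{C\rho}\Delta.
\]

(b) The information is at most $m\,I(X;y_1\mid a_1)$. Put $t=a_1^TX$. Given $t$, the sign of $y_1$ has mean at most $2|t|/\Delta$ in absolute value. Its relative entropy with respect to a fair sign is thus at most $4t^2/\Delta^2$. So the sign contributes at most $4L^2\rho^2/\Delta^2$, which settles the one-bit case.

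For the uniform quantizer, the rest of $y_1$ is the nonnegative integer $Y=|y_1|/\Delta-\frac12$. It vanishes if $|t|<\Delta/2$, and it is always at most $|t|/\Delta+\frac12$. Hence $Y\le16t^4/\Delta^4$, and $\mu=\E Y\le C(\rho/\Delta)^4$. The geometric law maximizes entropy for a given mean, so
\[
\mathrm{Ent}(Y)\le\log(1+\mu)+\mu\log(1+1/\mu)\le2\sqrt\mu\le C\rho^2/\Delta^2.
\]
This completes the proof. \qed

\section{Proofs for Section \ref{sec:one}}

\subsection{Proof of Theorem \ref{thm:one}}

Theorems \ref{thm:fixed} and \ref{thm:all}(a) were proved for every $J$, and \eqref{eq:T} is the required norm condition. It remains to prove the analogue of Theorem \ref{thm:all}(b).

For sufficiency, let $C_1=2/\epsilon$. If $C_1\rho\ge D$, then $\Ec\le C_1\rho$ trivially. Otherwise $\alpha C_1\rho\le2\alpha R\le\Delta$, and Theorem \ref{thm:all}(a) applies at scale $C_1\rho$.

For necessity, choose $x_0$, $v$, $S$ and $\rho'$ as in Section \ref{sec:exact}. If $d(\rho)\ge H(\rho)$, apply Theorem \ref{thm:fixed}(b) at $x_0$. Otherwise, Lemma \ref{lem:survive} at scale $\rho'$ gives a surviving point $z\in S$ with probability at least $0.99$. Then $z$ and $z+\rho'v/2$ lie in $K$ and have the same measurements. \qed

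\subsection{Proof of Theorem \ref{thm:huber}}

Put $\rho=C_1T(\omega_0+1)/\sqrt m$ with $C_1$ large, and $h=\alpha\rho/10$. The hypothesis on $m$ ensures $2h\le T/2$. Let $V$ be the intersection of the tangent cone with $\rho\B$, so that $\omega(V)\le\rho(\omega_0+1)$.

Suppose $\|\hat x-x_0\|\ge\rho$. Since $\Lc$ is convex, some $w\in V$ with $\|w\|=\rho$ has $\Lc(x_0+w)\le\Lc(x_0)$. With $t_i=a_i^Tx_0$ and $\eta_i=Ty_i-\Phi'(t_i)$, this reads
\begin{equation}\label{eq:basic}
\sum_i\big(\Phi(t_i+a_i^Tw)-\Phi(t_i)-\Phi'(t_i)a_i^Tw\big)\le\sum_i\eta_ia_i^Tw.
\end{equation}
Every term on the left is nonnegative. A term is at least $2h^2$ if $|t_i|\le T/2$ and $|a_i^Tw|>2h$. Apply Lemma \ref{lem:count} with auxiliary signs. With probability at least $0.995$, there are at least $5\beta m$ such indices for every $w\in V$ of norm $\rho$. The left side is then at least $cm\rho^2$.

Direct integration gives $\E[Ty_i\mid a_i]=\Phi'(t_i)$, and $|\eta_i|\le2T$. So the vectors $\eta_ia_i$ are independent and centered, with sub-gaussian norm at most $2TL$. By (F1) and Markov's inequality, the right side of \eqref{eq:basic} is at most $CT\sqrt m\,\rho(\omega_0+1)$ for all $w\in V$, with probability at least $0.995$. The two bounds contradict \eqref{eq:basic} when $C_1$ is large. \qed

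\subsection{Proof of Corollary \ref{cor:sparse}}

(a) The set $\Sigma$ has an $\epsilon\rho$-net, contained in $\Sigma$, of log-cardinality at most $Cs\log(enR/(s\rho))$. At each net point $z$, apply Lemma \ref{lem:sep} to the set
\[
K=z+\{w:\|w\|_1\le6\sqrt s\,\|w\|\}.
\]
By (F4), $d(z,\rho)\le Cs\log(en/s)$. A union bound over the net gives the stated probability.

Let $z$ be the net point nearest to $x_0$. Then $x_0\in K$, because $x_0-z$ is $2s$-sparse. Let $\hat x$ be a minimizer and $w=\hat x-x_0$. From $\|\hat x\|_1\le\|x_0\|_1$ we get $\|w\|_1\le2\sqrt s\|w\|$. If $\|w\|\ge2\rho$, then $\|\hat x-z\|\ge\|w\|/2\ge\rho$ and
\[
\|\hat x-z\|_1\le2\sqrt s\|w\|+\sqrt{2s}\,\epsilon\rho\le6\sqrt s\,\|\hat x-z\|.
\]
Thus $\hat x\in K$, and the lemma gives $\hat x\notin\Pc(x_0)$. This is a contradiction.

(b) Consider the $(s-1)$-sparse vectors of norm at most $R/2$ whose last coordinate is zero. By a volume argument on one support, they contain a $60\rho$-separated set of at least $(R/(120\rho))^{s-1}$ points. By (F4), they also contain one of at least $\exp(cs\log(en/s))$ points. The larger set $S$ satisfies $\log|S|\ge cs\log(enR/(s\rho))$. Apply Lemma \ref{lem:survive} with $v$ the last coordinate vector. For a surviving point $z$, the points $z$ and $z+\rho v$ lie in $\Sigma$ and have the same measurements. \qed

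\section{Auxiliary Facts}\label{app:aux}

\paragraph{(F1) Empirical processes \cite{LT,Ver}.} Let $b_1,\dots,b_N$ be iid centered vectors with sub-gaussian norm at most $L$, and let $V$ be bounded with $0\in V$. Talagrand's comparison inequality gives
\[
\E\sup_{v\in V}\sum_ib_i^Tv\le CL\sqrt N\,\omega(V),
\]
with $C$ absolute. Let $\psi:\R\to[0,1]$ be $1/h$-Lipschitz with $\psi(0)=0$, and put
\[
Z=\sup_{v\in V}\Big|\frac1N\sum_i\psi(b_i^Tv)-\E\psi(b_1^Tv)\Big|.
\]
Symmetrization and contraction give $\E Z\le CL\omega(V)/(h\sqrt N)$. The bounded differences inequality gives $\Pro(Z>\E Z+t)\le e^{-2Nt^2}$.

\paragraph{(F2) Gaussian measure \cite{LT}.} If $f$ is $r$-Lipschitz, then $\E e^{\lambda(f(g)-\E f(g))}\le e^{\lambda^2r^2/2}$ for all real $\lambda$. A finite $r$-separated set $P$ satisfies Sudakov's inequality $r\sqrt{\log|P|}\le C\omega(P)$. A symmetric Borel set $\Gamma$ satisfies $\gamma(\Gamma+p)\ge e^{-\|p\|^2/2}\gamma(\Gamma)$.

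\paragraph{(F3) Gordon's inequality, in the form of \cite[Thm.~3]{TOH}.} Let $U\subset\R^m$ and $W\subset\R^n$ be compact, and let $\phi$ be continuous on $U\times W$. If $G,g,g'$ have iid standard normal entries, then
\[
\Pro\Big(\min_{u\in U}\max_{w\in W}\big[u^TGw+\phi(u,w)\big]<0\Big)\le2\,\Pro\Big(\min_{u\in U}\max_{w\in W}\big[\|u\|g^Tw+\|w\|u^Tg'+\phi(u,w)\big]\le0\Big).
\]

\paragraph{(F4) Sparse vectors.} For $1\le s\le n$, both $\omega^2(\sqrt s\,\B_1\cap\B)$ and $\log\Nc(\sqrt s\,\B_1,1)$ are at most $Cs\log(en/s)$ \cite{PV,Sch}. For integer $s$, the Gilbert--Varshamov argument gives a $c$-separated set of at least $\exp(cs\log(en/s))$ vectors, each with exactly $s$ nonzero entries, all equal to $\pm1/\sqrt s$.

\end{document}
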